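\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oo}{\mathcal O}
\newcommand{\In}{\operatorname{In}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\tol}{\operatorname{tol}}
\newcommand{\Lightest}{\operatorname{Lightest}}
\newcommand{\Examine}{\operatorname{Examine}}
\newcommand{\FindUncovered}{\operatorname{FindUncovered}}
\newcommand{\BestSwap}{\operatorname{BestSwap}}

\title{Dynamic Bridge-Finding in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic fully-dynamic data structure that answers $2$-edge connectivity queries in a weighted graph at all weight thresholds at once. Given $u$, $v$ and $t$, it finds a bridge separating $u$ from $v$ in the subgraph of edges of weight at most $t$, or reports that there is none. It also finds the least $t$ at which $u$ and $v$ are $2$-edge connected. Every operation takes $\Oo(\log^7 n)$ amortized time. For plain connectivity, such queries are answered by a dynamic minimum spanning forest. For $2$-edge connectivity we know of no earlier subpolynomial bound.

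We also maintain the cheapest swap of the minimum spanning forest, and hence the second-best spanning forest, in $\Oo(\log^5 n)$ amortized time, or in polylogarithmic worst-case time with randomization. The best earlier bound was $\Oo(\sqrt n)$, from Frederickson's ambivalent data structures and sparsification.

Both results are black-box reductions to the dynamic minimum spanning forest problem. Two neighbouring problems behave differently. Under the OMv conjecture, finding the most vital edge of the forest needs $n^{1/2-o(1)}$ time per operation, and so does finding a bridge anywhere in a component at a given threshold.
\end{abstract}

\section{Introduction}

The edges of a network usually carry weights, such as costs, delays or dates. One then asks whether two vertices are connected, and also how heavy the edges have to be before they are. In a \emph{fully dynamic} graph these questions must be answered while edges are inserted and deleted.

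Write $G_t$ for the subgraph of $G$ formed by the edges of weight at most $t$. A minimum spanning forest $T$ describes the connected components of all the graphs $G_t$ at once, but it says nothing about redundancy. Recall that a \emph{bridge} is an edge on no cycle, and that two connected vertices are \emph{$2$-edge connected} if no bridge separates them. The weighted counterpart of being a bridge is measured by the \emph{cover weight} $c(g)$ of an edge $g\in T$. This is the weight of the lightest edge that can replace $g$ in $T$, or $\infty$ if none can. The edge $g$ is a bridge of $G_t$ exactly when $w(g)\le t<c(g)$. The difference $\tol(g)=c(g)-w(g)$ is the \emph{tolerance} of $g$, that is, the price of losing it. In a static graph, all cover weights can be found in almost linear time~\cite{Tarjan82,Pettie}.

Frederickson maintained a minimum spanning forest in $\Oo(\sqrt m)$ time per update, where $m$ is the number of edges~\cite{Fre85}. His ambivalent data structures~\cite{Fre97} reached the same bound for two further problems. One was $2$-edge connectivity. The other was the \emph{best swap}, the cheapest exchange of a forest edge for a non-forest edge, whose cost is the least tolerance. Sparsification~\cite{EGIN} lowered all three bounds to $\Oo(\sqrt n)$.

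Following randomized work of Henzinger and King~\cite{HK}, Holm, de Lichtenberg and Thorup~\cite{HDT} obtained deterministic $\Oo(\log^4 n)$ amortized time for minimum spanning forests and for unweighted $2$-edge connectivity. The second bound was improved by Thorup~\cite{Thorup}, and then to $\Oo((\log n\log\log n)^2)$ by Holm, Rotenberg and Thorup~\cite{HRT}, whose paper is our starting point. In the worst case, deterministic $n^{o(1)}$ bounds are known for both problems~\cite{CGLNPS,JinSun}. Meierhans, Probst Gutenberg and Yeh~\cite{MPY} recently gave randomized polylogarithmic worst-case bounds. The known lower bound is $\Omega(\log n)$ per operation~\cite{PD}.

So either weights or bridges can be handled in polylogarithmic time. As far as we know, no such result covers both together, and the bound for the best swap has stayed at $\Oo(\sqrt n)$ (see also the survey~\cite{Epp}). One obstacle is that a single deletion can change $\Omega(n)$ cover weights to $\Omega(n)$ different values. Another is that the cover levels of~\cite{HDT,HRT} are chosen by the algorithm to suit its amortization, whereas cover weights are dictated by the input.

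\subsection{Our results}

Graphs are simple, have $n$ fixed vertices and real edge weights, and start with no edges. Let $U\ge\log n$ be the update time of any fully-dynamic minimum spanning forest structure. By~\cite{HDT} we may take $U=\Oo(\log^4 n)$, deterministic and amortized.

\begin{theorem}\label{thm:main}
There is a deterministic data structure that supports the following operations in $\Oo(U\log^3 n)=\Oo(\log^7 n)$ amortized time each:
\begin{itemize}[itemsep=0pt]
\item insert or delete a weighted edge;
\item given $u$, $v$ and a threshold $t$, decide whether $u$ and $v$ are $2$-edge connected in $G_t$, and return a separating bridge of $G_t$ if they are only connected;
\item given $u$ and $v$, return the least $t$ such that they are $2$-edge connected in $G_t$.
\end{itemize}
\end{theorem}

The threshold is part of the query. For comparison, keeping an unweighted structure at every $\sqrt m$-th weight gives $\widetilde{\Oo}(\sqrt m)$ time per operation.

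\begin{theorem}\label{thm:swap}
A best swap of the minimum spanning forest, and hence a second-best spanning forest, can be maintained in $\Oo(U\log n)$ time per insertion or deletion. The reduction is deterministic and preserves worst-case bounds.
\end{theorem}

This gives $\Oo(\log^5 n)$ deterministic amortized time. It also gives polylogarithmic randomized worst-case time by~\cite{MPY}, and $n^{o(1)}$ deterministic worst-case time by~\cite{CGLNPS}.

Theorem~\ref{thm:swap} finds the least tolerance, and one might also ask for the greatest. Likewise, the structure of~\cite{HRT} can find a bridge anywhere in a given component, and one might ask for this at an arbitrary threshold. Both are hard.

\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and let $\varepsilon>0$. No fully-dynamic data structure supports updates together with either of the following queries in $\Oo(n^{1/2-\varepsilon})$ amortized time, even on outerplanar graphs:
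\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item return the greatest tolerance of an edge of $T$;
\item given $v$ and $t$, decide whether the component of $v$ in $G_t$ contains a bridge.
\end{enumerate}
\end{theorem}

Our results do not speed up the unweighted problem. In particular, we do not close the gap between the bound of~\cite{HRT} and $\Omega(\log n)$. We also leave open whether Theorem~\ref{thm:main} can be made worst-case.

\subsection{Applications}

By Menger's theorem, the last query of Theorem~\ref{thm:main} finds the least possible bottleneck weight of two edge-disjoint paths between $u$ and $v$, such as a route and its backup.

If weights are time stamps, Theorem~\ref{thm:main} makes incremental $2$-edge connectivity \emph{fully retroactive}~\cite{DIL}. Edge insertions may be added to or removed from the past, and queries may refer to any moment. The corresponding result for connectivity is due to Henzinger and Wu~\cite{HW}.

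Theorem~\ref{thm:swap} lets us list the $k$ forest edges of least tolerance in the current graph in $\Oo(kU\log n)$ time. We report the forest edge of the best swap, temporarily lower its weight to $-\infty$, and repeat. Lowering the weight changes neither $T$ nor any other tolerance.

\subsection{Techniques}

We keep $T$ in a top tree~\cite{AHLT}, and we learn about the other edges through a single query. It returns the lightest non-forest edge leaving a subtree bounded by one or two edges of $T$.

For the best swap, each cluster defines one such subtree, and the answer for that subtree does not depend on the rest of the graph. The best of these answers is the best swap. The argument is related to King's use of Bor\r{u}vka trees for path maxima~\cite{King}.

To find a bridge at threshold $t$, we walk down the top tree and must discard one of the two halves of a path at each step. One of two small witnesses lets us do this. A \emph{separator} is a single edge whose direction shows which half to discard, and it stays valid at higher thresholds. A \emph{good pair} consists of two path edges at which a single query shows which half to discard, and it stays valid at lower thresholds.

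We look for these witnesses by searching both halves at once, in the manner of the convex hull search of Overmars and van Leeuwen~\cite{OvL}. The search returns a candidate of each kind, and at least one is valid. We cannot tell which, because lighter edges from elsewhere in the graph may hide the evidence. So we use the pair until it fails. A failure reveals which candidate was valid, and this is one step of a binary search over thresholds. Each cluster can therefore fail only $\Oo(\log n)$ times.

\subsection{Article outline}

Section~\ref{sec:red} reduces Theorems~\ref{thm:main} and~\ref{thm:swap} to operations on the forest, and Section~\ref{sec:top} reviews top trees. Sections~\ref{sec:swap} and~\ref{sec:unc} implement the operations. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Reduction to operations on dynamic trees}\label{sec:red}

Ties between weights are broken by a fixed order on vertex pairs, and ``lighter'' and ``heavier'' refer to the resulting total order. Thus $T$ is unique. An edge outside $T$ is a \emph{chord}. A chord \emph{crosses} the edges on the tree path between its endpoints, and it is heavier than all of them. So $c(g)$ is the least weight of a chord crossing $g$. A \emph{swap} is a pair $(g,f)$ in which the chord $f$ crosses $g$, and its cost is $w(f)-w(g)$. A cheapest swap gives a second-best spanning forest $T-g+f$~\cite{Gabow}.

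A \emph{region} is a component obtained from a tree of $T$ by removing one or two edges. A chord \emph{leaves} a region if exactly one of its endpoints lies in it. For distinct edges $a,b$ of the same tree, let $Y(a,b)$ be the region between them. A chord leaves $Y(a,b)$ if and only if it crosses exactly one of $a$ and $b$.

We use the following operations.
\begin{enumerate}[itemsep=0pt]
\item\label{op:path} Return the number of edges, or the heaviest edge, on the tree path between two vertices.
\item\label{op:light} $\Lightest(R)$. Return the lightest chord leaving the region $R$, or $\nil$ if there is none.
\item $\BestSwap()$. Return a swap of least cost.
\item $\FindUncovered(u,v,t)$. Return an edge $g$ with $c(g)>t$ on the tree path from $u$ to $v$, or $\nil$ if there is none.
\end{enumerate}

\begin{lemma}\label{lem:basic}
The forest $T$ can be maintained in $\Oo(U)$ time per update, so that operation~\ref{op:path} takes $\Oo(\log n)$ time and operation~\ref{op:light} takes $\Oo(U)$ time.
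\end{lemma}
\begin{proof}
Maintain $T$ with the given minimum spanning forest structure, and copy it into a dynamic tree structure that supports operation~\ref{op:path}~\cite{AHLT}. With a constant number of distances we can test on which side of a tree edge a vertex lies, and hence whether it lies in a given region.

Let $R$ be obtained by removing the edge set $F$, where $|F|\le2$. Delete $F$ from the minimum spanning forest structure. The new forest consists of $T-F$ and at most two chords. The edges of $G-F$ with exactly one endpoint in $R$ are the chords leaving $R$. By the cut property, the lightest of them is in the new forest. So we return the lightest new forest edge that leaves $R$, and then reinsert $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edges of $T$ in $G_t$ form a spanning forest of $G_t$. Hence $u$ and $v$ are connected in $G_t$ exactly when they are in the same tree and their tree path has no edge of weight above $t$. In that case, the bridges of $G_t$ that separate them are the path edges $g$ with $c(g)>t$. So the first query needs one call to $\FindUncovered$.

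Since $c(g)\ge w(g)$, the least threshold at which distinct vertices $u,v$ of the same tree are $2$-edge connected is the largest cover weight on their path. It is an edge weight or $\infty$, and binary search over the weights finds it with $\Oo(\log n)$ calls. The time bounds now follow from Lemma~\ref{lem:unc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Combine Lemma~\ref{lem:basic} with the structure of Section~\ref{sec:swap}.
\end{proof}

\section{Top trees}\label{sec:top}

We follow the conventions of~\cite{HRT}. Each tree of $T$ has one or two \emph{exposed} vertices. A vertex of a subtree $C$ is a \emph{boundary vertex} of $C$ if it is exposed or is incident to a tree edge outside $C$. The remaining vertices of $C$ form its \emph{interior} $I(C)$. A \emph{cluster} is a subtree with one or two boundary vertices. It is a \emph{point cluster} if it has one, and a \emph{path cluster} if it has two. The \emph{cluster path} $\pi(C)$ joins the boundary vertices, so it has no edges when $C$ is a point cluster.

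A \emph{top tree} is a binary tree of clusters. Its leaves are the single edges and its root is the whole tree. Every other cluster is the union of its two children, which share one vertex. There are four kinds of union:
\begin{itemize}[itemsep=0pt]
\item two path clusters form a path cluster whose path is the concatenation of theirs, which we call a \emph{series} cluster;
\item a path cluster and a point cluster form a path cluster with the same path;
\item a path cluster and a point cluster form a point cluster;
\item two point clusters form a point cluster.
\end{itemize}

\begin{theorem}[Alstrup, Holm, de Lichtenberg, Thorup~\cite{AHLT}]
Top trees of height $\Oo(\log n)$ can be maintained in linear space under adding an edge to the forest, removing an edge, and exposing one or two given vertices. Each operation takes $\Oo(\log n)$ time, and destroys and creates $\Oo(\log n)$ clusters.
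\end{theorem}

The edges, boundary vertices and children of a cluster do not change while it exists. Each of our two structures has its own top trees, separate from the dynamic trees of Lemma~\ref{lem:basic}.

An update of $G$ affects at most two edges: the updated edge, and possibly one more that enters or leaves $T$. We first expose each endpoint of these edges in turn. This destroys every cluster that has such an endpoint in its interior. We then change the forest, and finally expose a single vertex in each affected tree. In total, $\Oo(\log n)$ clusters are created. They receive their data only after the update is complete. From then on, the following holds.
\begin{quote}
$(\ast)$\quad While a cluster $C$ exists, no edge with an endpoint in $I(C)$ is inserted, deleted, or moved into or out of $T$.
\end{quote}

\section{A $\BestSwap$ structure}\label{sec:swap}

In this structure every root is a point cluster between updates. Follow an edge $g\in T$ upwards from its leaf. There is a first cluster $C$ in which $g$ is not the heaviest edge of $\pi(C)$, and we say that $C$ \emph{retires} $g$. This happens in one of two ways, and each defines a region $R_C$.
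\begin{itemize}[itemsep=0pt]
\item $C$ is a point cluster, and either $C$ is the leaf $g$ or $g$ is the heaviest edge on the path of a child of $C$. Then $R_C$ is the side of $g$ that does not contain the boundary vertex of $C$.
\item $C$ is a series cluster, $g$ is the heaviest edge on the path of one child, and the heaviest edge $g'$ on the path of the other child is heavier than $g$. Then $R_C=Y(g,g')$.
\end{itemize}
A cluster retires at most one edge. The region $R_C$ contains an endpoint of $g$ and no boundary vertex of $C$, so all its vertices are in $I(C)$. Let $f_C=\Lightest(R_C)$. If $f_C\ne\nil$, we give $C$ the \emph{value} $w(f_C)-w(g)$.

\begin{lemma}
The least value of a cluster equals the least cost of a swap. If $C$ has the least value, then $f_C$ and the heaviest edge it crosses form a best swap.
\end{lemma}
\begin{proof}
Let $C$ retire $g$ and have a value. Since $f_C$ leaves $R_C$, it crosses $g$ or the heavier edge $g'$. So swapping $f_C$ with the heaviest edge it crosses costs at most the value of $C$.

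Conversely, let $(g,f)$ be a best swap. We may assume that $g$ is the heaviest edge crossed by $f$. Let $C$ retire $g$. The chord $f$ crosses $g$, and in the series case it does not cross $g'$. Hence $f$ leaves $R_C$, and the value of $C$ is at most $w(f)-w(g)$.
\end{proof}

\paragraph{Analysis}
By $(\ast)$, neither $R_C$ nor $f_C$ changes while $C$ exists. So an update needs one call to $\Lightest$ for each of its $\Oo(\log n)$ new clusters. We keep the values in a heap and read off the best swap after each update. The total time is $\Oo(U\log n)$, and nothing is amortized outside the minimum spanning forest structure.

\paragraph{Comparison to previous algorithms}
Frederickson~\cite{Fre97} stores information for pairs of clusters, and an update changes about $\sqrt m$ of these pairs. Here a chord is considered only at the cluster that retires its heaviest crossed edge. At that cluster it does not matter where its other endpoint lies.

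\section{A $\FindUncovered$ structure}\label{sec:unc}

This section proves the following lemma.

\begin{lemma}\label{lem:unc}
There is a structure that handles an update in $\Oo(U\log^3 n)$ amortized time, and handles any $j\ge1$ consecutive calls to $\FindUncovered$ with the same $u$ and $v$ in $\Oo(U\log^3 n+jU\log n)$ amortized time.
\end{lemma}

\paragraph{Segments}
A \emph{segment} is the path of a path cluster. A segment $P$ with more than one edge is the path of a unique series cluster, and we store its data there. It is the concatenation $P=AB$ of the paths of the two children, which are its \emph{halves}. A chain of nested segments has length $\Oo(\log n)$, and walking down it takes $\Oo(\log n)$ time in total.

We draw $P$ from left to right. The \emph{position} of a vertex of the surrounding tree is the vertex of $P$ nearest to it. We call a vertex left or right of something when its position is. Positions can be compared in $\Oo(\log n)$ time using distances. Let $\In(P)$ be the set of vertices whose position is not an end of $P$. This set lies in the interior of the cluster.

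A chord is \emph{inner} to $P$ if both its endpoints are in $\In(P)$. It is \emph{attached} to $P$ if exactly one is, and that endpoint is its \emph{foot}. By $(\ast)$, the inner chords, the attached chords, and the positions of their endpoints in $\In(P)$ are fixed for the lifetime of the cluster. An attached chord crosses either all edges of $P$ left of its foot or all edges right of it. Which of the two holds may change with updates elsewhere.

An edge of $P$ is \emph{$t$-alive in $P$} if no inner chord of $P$ of weight at most $t$ crosses it. Such an edge is also $t$-alive in every smaller segment that contains it. An edge with $c(g)>t$ is $t$-alive in every segment that contains it.

\paragraph{Two kinds of witness}
Let $P=AB$. In the next two definitions, ``alive'' means alive in $P$. A \emph{$t$-separator} of $P$ is one of the following:
\begin{itemize}[itemsep=0pt]
\item the true statement that $A$ has no $t$-alive edge, or the true statement that $B$ has none;
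\item an attached chord of weight at most $t$ whose foot is right of all $t$-alive edges of $A$ and left of all $t$-alive edges of $B$.
\end{itemize}
A $t$-separator is also a $t'$-separator for every $t'\ge t$.

A \emph{pair} of $P$ is $(a,b)$ with $a\in A$ and $b\in B$. It is \emph{$t$-closed} if no chord of weight at most $t$ leaves $Y(a,b)$. It is \emph{$t$-good} if it is $t$-closed and $a$ and $b$ are $t$-alive.

\begin{lemma}\label{lem:closed}
If $(a,b)$ is $t$-closed and some edge from $a$ to $b$, inclusive, is $t$-alive in $P$, then $(a,b)$ is $t$-good.
\end{lemma}
\begin{proof}
A chord of weight at most $t$ that crosses one of $a$ and $b$ crosses both. It therefore crosses every edge between them, so it is not inner to $P$.
\end{proof}

A \emph{$t$-proposal} for $P$ is a tuple $(\rho,\sigma)$ with two properties:
\begin{itemize}[itemsep=0pt]
\item $\rho$ is $\nil$ or a $t$-closed pair;
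\item unless $\rho$ is a $t$-good pair, $\sigma$ is a $t$-separator.
\end{itemize}
All these notions depend only on the information that $(\ast)$ keeps fixed. So a witness or proposal remains valid for the lifetime of the cluster. Below we describe a procedure $\Examine(P,t)$ that computes a $t$-proposal.

\paragraph{The data}
We keep the edge weights of $G$ in a persistent balanced search tree with access by rank~\cite{DSST}. Each segment $P$ with more than one edge points to the version that was current when it received its data. Let $w_1<\dots<w_M$ be the distinct weights in that version, and put $w_0=-\infty$ and $w_{M+1}=\infty$. By $(\ast)$, this list includes the weight of every chord with an endpoint in $\In(P)$. The segment stores:
\begin{itemize}[itemsep=0pt]
\item two indices $\lo<\hi$, initially $0$ and $M+1$;
\item a $w_{\lo}$-good pair, initially any pair;
\item a $w_{\hi}$-separator, provided that $\hi\le M$;
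\item optionally, when $\hi-\lo\ge2$, a $w_s$-proposal, where $s=\lfloor(\lo+\hi)/2\rfloor$.
\end{itemize}
Suppose we learn whether the pair of the proposal is $w_s$-good. We then \emph{settle} the proposal. If the pair is good, we store it and set $\lo:=s$. If it is not good, or is $\nil$, we store $\sigma$ as the separator and set $\hi:=s$. In both cases the proposal is discarded. Each settlement halves $\hi-\lo$, up to rounding. As $M\le n^2$, a segment settles $\Oo(\log n)$ proposals in its lifetime.

To \emph{consult} $P$ at a finite threshold $t$, apply the first of these rules that fits.
\begin{enumerate}[itemsep=0pt]
\item If $t\ge w_{\hi}$, return the stored separator. It is a $t$-separator.
\item If $\hi-\lo=1$, return the stored good pair. Here $s=\lfloor(\lo+\hi)/2\rfloor$ equals $\lo$.
\item If there is no proposal, obtain one from $\Examine(P,w_s)$. If the pair of the proposal is $\nil$, settle it and start again. Otherwise return its pair.
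\end{enumerate}
So a consultation returns either a $t$-separator or a $w_s$-closed pair.

\paragraph{Using a pair}
The next lemma says that one call to $\Lightest$ either eliminates a half or settles a proposal. Its mirror image, with left and right exchanged, holds by symmetry.

\begin{lemma}\label{lem:pair}
Suppose that consulting $K=K_1K_2$ at threshold $t$ returned the pair $(p,p')$. Let $Z$ be a region that contains every vertex of $\In(K)$ right of $p$, and no vertex left of $p$. Suppose that the lightest chord $h=xy$ leaving $Z$, with $x\in Z$, has weight at most $t$. Then one of the following holds, and we can tell which in $\Oo(\log n)$ time.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The chord $h$ is not inner to $K$, and $x$ is right of $p'$. If moreover $y$ is left of $p$, then $h$ crosses all of $K_1$ or all of $K_2$.
\item $K$ has a proposal, and we can settle it.
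\end{enumerate}
\end{lemma}
\begin{proof}
The vertex $x$ is right of $p$. Suppose first that $h$ is not inner to $K$ and that $x$ is right of $p'$, and let $y$ be left of $p$. If $y\notin\In(K)$, then $h$ crosses everything from the left end of $K$ through $p'$, which includes $K_1$. Otherwise $x\notin\In(K)$, and $h$ crosses everything from $p$ to the right end of $K$, which includes $K_2$. This is (i).

In the remaining case, $h$ is inner to $K$ or $x\in Y(p,p')$. Either way $x\in\In(K)$, so $w(h)$ is in the list of $K$. We compare it with $w_s$.

Suppose $w(h)\le w_s$. We have $Y(p,p')\subseteq Z$ and $y\notin Z$. So $x\in Y(p,p')$ would contradict that the pair is $w_s$-closed. Hence $h$ is inner to $K$. As $y\in\In(K)\setminus Z$, it is left of $p$, so $h$ crosses $p$ and the pair is not $w_s$-good. The stored pair of rule~2 is $w_s$-good, so this pair came from a proposal. We settle it with $\hi:=s$.

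Suppose $w(h)>w_s$. Then $w_s<w(h)\le t<w_{\hi}$. Since $w(h)$ is in the list, $\hi-s\ge2$, and again the pair came from a proposal. Every inner chord of $K$ that crosses $p$ leaves $Z$, so it has weight at least $w(h)$. Thus $p$ is $w_s$-alive in $K$, and the pair is $w_s$-good by Lemma~\ref{lem:closed}. We settle the proposal with $\lo:=s$.
\end{proof}

\paragraph{Examining a segment}
We now describe $\Examine(P,t)$ for $P=AB$. Let $z$ be the common vertex of $A$ and $B$. Here ``alive'' means $t$-alive in $P$.

The procedure keeps two segments $K\subseteq A$ and $K'\subseteq B$, initially $A$ and $B$. It also keeps two chords $\ell,r$ and a pair $\rho$, all initially $\nil$. It maintains the following invariants, together with the mirror images of (I1) and (I3) for $r$, $B$ and $K'$.
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
\item $\ell$ is $\nil$, or a chord attached to $P$ of weight at most $t$ whose foot is not right of $z$.
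\item $\rho$ is $\nil$ or a $t$-closed pair of $P$.
\item Every alive edge of $A$ is in $K$, or is left of the foot of $\ell$, or lies between the two edges of $\rho$, inclusive.
\end{enumerate}
To \emph{offer} a chord $h$ means to set $\ell:=h$ if $\ell=\nil$ or if the foot of $h$ is right of the foot of $\ell$. Offering a chord of the kind described in (I1) preserves the invariants.

The procedure works in rounds while $K$ and $K'$ are both nonempty. A round begins by consulting, at threshold $t$, each of $K$ and $K'$ that has more than one edge. We describe the actions on $K$, writing $K=K_1K_2$ when it has halves. The actions on $K'$ are their mirror images.

\emph{Case 1: one of the two returns a separator,} say $K$. Recall that alive edges in $K$ are also $t$-alive in $K$.
\begin{itemize}[itemsep=0pt]
\item If the separator states that one half has no $t$-alive edge, replace $K$ by the other half.
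\item If it is a chord $h$ inner to $P$, then $h$ crosses all edges of $K$ on one side of its foot in $\In(K)$. If this is the left side, then $K_1$ has no alive edge, and we set $K:=K_2$. Otherwise we set $K:=K_1$.
\item If it is a chord $h$ attached to $P$, then all alive edges of $K_1$ are left of its foot. Offer $h$ and set $K:=K_2$.
\end{itemize}

If Case 1 does not apply, let $p$ be the only edge of $K$ or the left edge of the pair that $K$ returned. Let $q$ be the only edge of $K'$ or the right edge of the pair that $K'$ returned. Compute $h=\Lightest(Y(p,q))$.

\emph{Case 2: $h=\nil$ or $w(h)>t$.} Then $(p,q)$ is $t$-closed. If $\rho=\nil$, set $\rho:=(p,q)$. If $\rho=(a,b)$, replace $a$ by the leftmost of $a,p$, and $b$ by the rightmost of $b,q$. The new region of $\rho$ is $Y(a,b)\cup Y(p,q)$, since both of these contain $z$. A chord leaving the union leaves one of the two, so $\rho$ is still $t$-closed.

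Now replace $K$ by its left half and $K'$ by its right half. A segment with one edge becomes empty instead. All discarded edges lie between $p$ and $q$, inclusive, so (I3) and its mirror image still hold.

\emph{Case 3: $h=xy$ has weight at most $t$, where $x\in Y(p,q)$.} Note that $x\in\In(P)$. We act on $K$ in the following two subcases. In the remaining subcases, which are their mirror images, we act on $K'$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $h$ is attached to $P$, and its foot $x$ is not right of $z$.
\item $h$ is inner to $P$, and $y$ is left of $p$.
\end{enumerate}
Suppose that $K$ is the single edge $p$. In subcase (a), offer $h$, whose foot is right of $p$. In subcase (b), $p$ is not alive. In both subcases, make $K$ empty.

Otherwise apply Lemma~\ref{lem:pair} with $Z=Y(p,q)$. If (ii) holds, settle the proposal of $K$ and end the round. If (i) holds in subcase (a), then all of $K_1$ is left of $x$, so we offer $h$ and set $K:=K_2$. If (i) holds in subcase (b), then the inner chord $h$ crosses one whole half of $K$. That half has no alive edge, and we replace $K$ by the other half.

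When the rounds end, one of the two segments is empty, say $K$. Let $\sigma$ be $\ell$ if $\ell\neq\nil$, and otherwise the statement that $A$ has no alive edge. Return $(\rho,\sigma)$.

\begin{lemma}\label{lem:examine}
$\Examine(P,t)$ returns a $t$-proposal. It has $\Oo(\log n)$ rounds, apart from rounds that settle a proposal of a smaller segment.
\end{lemma}
\begin{proof}
Use induction on the number of edges of $P$. The procedure consults only smaller segments, so their data stay valid. We have checked the invariants in each case. Every round either settles a proposal, or moves $K$ or $K'$ one step down a chain of nested segments. This gives the bound on the rounds, and termination.

By (I2), $\rho$ is $\nil$ or $t$-closed. Suppose that it is not a $t$-good pair. By Lemma~\ref{lem:closed}, no alive edge lies between the edges of $\rho$. As $K$ is empty, (I3) shows that every alive edge of $A$ is left of the foot of $\ell$. In particular, $A$ has no alive edge if $\ell=\nil$. By (I1), every edge of $B$ is right of that foot. So $\sigma$ is a $t$-separator.
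\end{proof}

\paragraph{Answering the query}
For $\FindUncovered(u,v,t)$ with $u\ne v$ in the same tree, expose $u$ and $v$ and let $K$ be the path of the root. Call an edge $g$ \emph{uncovered} if $c(g)>t$. We keep the invariant that $K$ contains every uncovered edge of the original path.

If $K$ is a single edge, apply $\Lightest$ to one of its sides. This gives its cover weight, and we return the edge or $\nil$ accordingly. Otherwise consult $K=K_1K_2$ at threshold $t$.

Suppose we get a separator. Uncovered edges are $t$-alive in $K$, so if the separator is a statement, we discard the half it names. If it is a chord, it has weight at most $t$ and currently crosses all edges of $K$ on one side of its foot. The half on that side then has no uncovered edge, and we discard it.

Suppose we get a pair $(p,p')$. Let $Z$ be the side of $p$ that contains $p'$, and let $h=\Lightest(Z)$. This is the lightest chord crossing $p$. If $h=\nil$ or $w(h)>t$, return $p$. Otherwise apply Lemma~\ref{lem:pair}, noting that the endpoint of $h$ outside $Z$ is left of $p$. In case (i), discard a half that $h$ crosses entirely. In case (ii), settle the proposal. Then repeat.

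As in $\Examine$, there are $\Oo(\log n)$ rounds apart from those that settle a proposal.

\paragraph{Analysis}
A round of either procedure makes at most one call to $\Lightest$ and a constant number of position tests and accesses to weight lists. It therefore takes $\Oo(U)$ time, not counting calls to $\Examine$ made by its consultations.

Fix a segment $P$. It settles $\Oo(\log n)$ proposals in its lifetime, and a new proposal is computed only after the previous one has been settled. So $\Examine$ is called on $P$ only $\Oo(\log n)$ times. Charge to $P$ the rounds that settle its proposals, and the non-settling rounds of the calls $\Examine(P,\cdot)$. By Lemma~\ref{lem:examine} there are $\Oo(\log^2 n)$ of these. We pay their cost of $\Oo(U\log^2 n)$ when the cluster is created.

The only rounds left are the $\Oo(\log n)$ non-settling rounds of each call to $\FindUncovered$. An update creates $\Oo(\log n)$ clusters, and so does exposing $u$ and $v$. Consecutive calls with the same $u$ and $v$ need to expose them only once. This proves Lemma~\ref{lem:unc}.

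To bound the space, we reset the data of all segments after every $n$ updates and discard the old versions of the weight list. This costs no more than creating $\Oo(1)$ clusters per update. The structure then uses $\Oo(m+n\log n)$ space in addition to the minimum spanning forest structure.

\paragraph{Comparison to previous algorithms}
In~\cite{HDT,HRT} the chords are given levels, and each search is paid for by raising the chords it inspects. Here the work is paid for by the clusters, and chords carry no information. This is why the thresholds can be arbitrary. The price is that our queries are amortized too.

\section{Lower bounds}\label{sec:lower}

In the OMv problem we are given a Boolean $N\times N$ matrix $A$, followed by $N$ Boolean vectors $x$. We must output each product $Ax$ before seeing the next vector. The OMv conjecture of Henzinger, Krinninger, Nanongkai and Saranurak~\cite{HKNS} states that, for every $\delta>0$, no algorithm does this in total time $\Oo(N^{3-\delta})$ with error probability at most $1/3$.

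\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we build an outerplanar graph with $n=\Oo(N^2)$ vertices by $\Oo(N^2)$ insertions, and compute each product with $\Oo(N)$ operations. A time of $\Oo(n^{1/2-\varepsilon})$ per operation would then solve OMv in time $\Oo(N^{3-2\varepsilon})$. We assume $N\ge2$.

(a) An \emph{$(\alpha,\beta)$-gadget} is a path of two edges of weight $\alpha$, with a chord of weight $\beta$ joining its ends. Block $j$ is a concatenation of two $(0,1)$-gadgets and one $(i,2N+2i)$-gadget for each $i$ with $A_{ij}=1$. Concatenate the $N$ blocks into one long path.

Given $x$, arrange that block $j$ has a chord of weight $N+1$ joining its ends exactly when $x_j=0$. For each $i$ in turn, insert a chord of weight $2N+2i$ joining the ends of the whole path, ask the query, and delete that chord. The chords are nested, so the graph is outerplanar. Each chord is heavier than the edges it crosses, so $T$ is always the long path.

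Consider the query for $i$. An edge in a $(0,1)$-gadget, or in a block with $x_j=0$, has tolerance at most $N+1<2N+i$. An edge of weight $i'\ge1$ in a block with $x_j=1$ has tolerance
\[
\min\{2N+2i',\,2N+2i\}-i'\;=\;2N+i-|i-i'|.
\]
So the greatest tolerance equals $2N+i$ if and only if $(Ax)_i=1$.

(b) Take a vertex $v$, and for each $j$ an edge $z_jz_j'$ of weight $0$. For each entry $A_{ij}=1$, add a triangle on $z_j$ and two new vertices. Its two edges at $z_j$ have weight $2i$, and its third edge has weight $2i+1$.

Given $x$, arrange that the edges $vz_j$ and $vz_j'$, both of weight $0$, are present exactly when $x_j=1$. In $G_{2i}$, the triangles of earlier rows are complete and those of later rows are absent. Each triangle of row $i$ contributes two bridges. So the component of $v$ in $G_{2i}$ contains a bridge if and only if $(Ax)_i=1$.
\end{proof}

\end{document}
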